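\documentclass[prl,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Focusing and Capture of Neutrally Buoyant Particles in Three-Dimensional Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that neutrally buoyant spheres obeying the simplified Maxey--Riley equation accumulate in the vortex tubes of nearly integrable ABC flows, steady or time-periodic. As the drag coefficient $\lambda$ tends to zero, a fraction of the particles tending to one settles at a distance of exact order $\lambda^{1/2}$ from the vortex axes, and we find the limit law in closed form. For arbitrary drag and an arbitrarily chaotic stroboscopic map, we then show that any region bounded by KAM tori collects nearly all the particles in some flow having exactly that map. The region may be the inside of the tubes or the outside, so the map alone cannot determine where impurities gather.
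\end{abstract}

\maketitle

A rigid sphere carried by a fluid of its own density need not move like the fluid. Babiano \emph{et al.} \cite{babiano} found that in two-dimensional flows strain can amplify a minute velocity mismatch, after which the sphere rejoins the fluid in a KAM (Kolmogorov--Arnold--Moser) island. Bailout embeddings transfer this mechanism to maps \cite{bailout}. Cartwright, Magnasco, Piro, and Tuval \cite{cmpt} applied them in three dimensions and predicted that the particles accumulate in tubular vortices. Their evidence came from simulations of the ABC (Arnold--Beltrami--Childress) map and of a periodically modulated ABC flow. Later numerical work has treated segregation by particle size \cite{ross} and embeddings of the ABC map with unequal densities \cite{das}.

The analytical theory stops short of this prediction. Sapsis and Haller \cite{sapsis08} gave a condition under which the mismatch always decays, and located the regions in which it grows instantaneously. Such local growth does not decide the fate of a trajectory \cite{talla}. There are also criteria for clustering in three-dimensional vortices at strong drag \cite{sapsis10,rypina}, but they rest on a density contrast: for equal densities the reduced dynamics is that of the fluid, which preserves volume. We know of no earlier proof that most of a cloud of neutrally buoyant particles ends up in thin vortex tubes, and of no formula for the width of the deposit.

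This Letter supplies both, for a class of flows that contains the modulated flow of Ref.~\cite{cmpt} on an open set of parameters. It then turns to flows far from integrability. There we show that nearly complete capture by a tube is compatible with any surrounding chaos and any drag, and that the same is true of nearly complete evacuation of the tube.

We use the equation of motion of Refs.~\cite{babiano,cmpt}, which is the Maxey--Riley equation \cite{maxey} without the history and Fax\'en terms. On the torus $(\mathbb R/2\pi\mathbb Z)^3$ it reads
\begin{equation}\label{mr}
\dot{\bm x}=\bm u+\bm\delta,\qquad
\dot{\bm\delta}=-(\lambda+\nabla\bm u)\,\bm\delta ,
\end{equation}
or equivalently $\ddot{\bm x}=D\bm u/Dt-\lambda(\dot{\bm x}-\bm u)$. Here $\bm u$ is incompressible, $(\nabla\bm u)_{ij}=\partial_ju_i$, $\bm\delta$ is the slip velocity, and $\lambda>0$ is inversely proportional to the Stokes number. We say that a particle \emph{settles} if $\bm\delta\to0$ exponentially. The initial conditions $(\bm x,\bm\delta)$ are drawn from an arbitrary fixed probability density, so that probabilities are fractions of the cloud. The density may be confined to slips as small as one likes.

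Consider the ABC flow \cite{dombre},
\begin{equation}\label{abc}
\bm u=(A\sin z+C\cos y,\;B\sin x+A\cos z,\;C\sin y+B\cos x).
\end{equation}
Take any $A,B>0$, choose the unit of time so that $AB=1$, and put
\[
\alpha=(A-B)/2,\qquad \beta=(A+B)/2,\qquad \beta^2=1+\alpha^2 .
\]
With $X=x-\pi/2$, the integrable case $C=0$ is
\[
\bm u_0=(A\sin z,\;\psi,\;-B\sin X),\qquad \psi=B\cos X+A\cos z .
\]
Fluid parcels conserve $\psi$. The set $|\psi|>|A-B|$ consists of two vortex tubes, with axes at $(X,z)=(0,0)$ and $(\pi,\pi)$. We measure distance from the axes by $r^2=2(A+B-|\psi|)$. Near the first axis $r^2\simeq BX^2+Az^2$, so a thin stream tube has cross section $\pi r^2$.

In the flow $\bm u_0$ the coordinates $q_{1,2}=X\pm z$ of a particle obey
\begin{equation}\label{pend}
\ddot q_j+\sin q_j=\lambda\,(U_j-\dot q_j),\qquad U_{1,2}=A\sin z\mp B\sin X .
\end{equation}
These are two identical pendula coupled only through the drag. Let $E_j=\dot q_j^2/2+1-\cos q_j$. Let $2\pi I(E)$ be the area of the part of a pendulum's phase cylinder with energy below $E$, and define the actions $I_j=I(E_j)$. They are functions of $(\bm x,\bm\delta)$, and we keep the same functions when the flow is perturbed.

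Fix a large number $M$. By an \emph{$\varepsilon$-perturbation} of $\bm u_0$ we mean an incompressible flow that is continuous and periodic in time with period at most $M$, is analytic in $\bm x$ and bounded by $M$ in the strip $|\mathrm{Im}\,\bm x|<1/M$, and satisfies there
\[
\Big|\int_{t_1}^{t_2}(\bm u-\bm u_0)\,dt\Big|\le\varepsilon
\qquad\text{whenever }|t_2-t_1|\le1 .
\]
Examples are $\bm u_0$ itself and the steady flow (\ref{abc}) with small $C$. Another is the flow of Ref.~\cite{cmpt}, in which the three components of (\ref{abc}) are multiplied by $1+\sin2\pi(t+k/3)$, $k=0,1,2$. With amplitudes $\kappa(A,B,C)$ and drag $\kappa\lambda$, it becomes in the time variable $\kappa t$ an $O(\kappa+|C|)$-perturbation with drag $\lambda$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $A$, $B$, $M$, and the initial density. There is a function $\varepsilon(\lambda)>0$ such that the following statements hold as $\lambda\to0$, if the flow at drag $\lambda$ is any $\varepsilon(\lambda)$-perturbation of $\bm u_0$.}

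\emph{(i) With probability tending to one, the particle settles and is eventually confined between two KAM tori surrounding one of the axes.}

\emph{(ii) $\limsup_{t\to\infty}|r^2/\lambda-\mathcal R|$ tends to zero in probability, where}
\begin{equation}\label{law}
\mathcal R=\frac{4\,(1+e^{-\pi s\alpha})}{\pi\beta}\;
\frac{I_1+I_2-2\sqrt{I_1I_2}\,\cos\theta}{|I_1-I_2|}.
\end{equation}
\emph{Here $I_1,I_2$ are the initial actions, $s$ is the sign of $I_1-I_2$ times the final sign of $\psi$, and $\theta$ is an angle depending on $\lambda$ and on the initial condition.}

\emph{(iii) If the initial density of $(x,z,\delta_x,\delta_z)$ is a continuous function of $(I_1,I_2)$, then in the limit $\theta$ is uniform, $s=\pm1$ with equal probabilities, and $\theta$, $s$, and $(I_1,I_2)$ are independent.}
\medskip

Whatever $\theta$ may be, the last factor in (\ref{law}) lies between $|\sqrt{I_1}-\sqrt{I_2}|/(\sqrt{I_1}+\sqrt{I_2})$ and its reciprocal. The scale $\lambda^{1/2}$ is therefore exact for every initial density, and the cloud collapses into a fraction of order $\lambda$ of the volume. Part (iii) gives the full radial distribution, for instance for a Boltzmann density in $E_1+E_2$.

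We prove the theorem for $\bm u_0$ first, following the particle inward, and perturb the flow afterwards. Primes denote derivatives with respect to the slow time $\tau=\lambda t$.

Our first claim is that, for each fixed $\tau$,
\begin{equation}\label{adiab}
e^{\tau}I_j(\tau)\to I_j(0)\quad\text{in probability as }\lambda\to0 .
\end{equation}
We average in measure, in the manner of Anosov and Kasuga \cite{anosov}, which spares us any analysis of resonances or separatrix crossings. Since $E_j'=\dot q_j(U_j-\dot q_j)$, the compact set $\mathcal B=\{E_1,E_2\le E_*\}$ is forward invariant for large $E_*$. Discarding an arbitrarily small probability, we may assume that the initial density of $(X,z,\dot X,\dot z)$ is bounded and supported in $\mathcal B$. The phase-space divergence of (\ref{pend}) is $-2\lambda$, so the bound on the density grows only by the factor $e^{2\tau}$. For any integrable function $G$ evaluated along trajectories, the ensemble mean thus obeys
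\begin{equation}\label{L1}
\Big\langle\Big|\int_0^\tau e^{v}\,G\,dv\Big|\Big\rangle\le C_\tau\,\|G\|_{L^1(\mathcal B)},
\end{equation}
with $C_\tau$ independent of $\lambda$. The difference $e^\tau I_j(\tau)-I_j(0)$ is such an integral, with
\[
G=I_j+\frac{dI}{dE}(E_j)\,\dot q_j\,(U_j-\dot q_j).
\]
The separatrix $E_j=2$ causes no difficulty. The singularity of $dI/dE$ there is logarithmic, so $G$ is integrable. Moreover $E_j$ is analytic in time, so almost every trajectory meets the separatrix only at isolated instants.

For $\lambda=0$ the time average of $G$ vanishes almost everywhere. Indeed, the average of $\dot q_j^2$ is $I/(dI/dE)$, which cancels the first term. Also, $U_j$ is a sum of products of a sine or cosine of $q_1/2$ with a sine or cosine of $q_2/2$. In each term of $\dot q_jU_j$ the factor belonging to pendulum $j$ is the time derivative of a periodic function. The other factor is periodic, with a period that is almost surely incommensurate with the first, so the product averages to zero.

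Write $\Phi^t$ for the flow at $\lambda=0$, and let a subscript $L$ denote the average along it over $0\le t\le L$. By dominated convergence $\|G_L\|_{L^1}\to0$ as $L\to\infty$. Choose $L$ large and a smooth $f$ close to $G$ in $L^1$. Then $G-f$ and $f_L$ are both small in $L^1$, and (\ref{L1}) controls their contributions. The remainder $f-f_L$ is the derivative along $\Phi^t$ of the smooth function
\[
\chi=-\int_0^L(1-t/L)\,f\circ\Phi^t\,dt .
\]
Along a true trajectory it equals $\lambda\chi'+O(\lambda)$, and so contributes $O(\lambda)$ after an integration by parts. This proves (\ref{adiab}).

Next we extend (\ref{adiab}) until the actions are of order $\lambda$. At a large fixed slow time $\tau_1$ the particle is, with high probability, near one of the axes. The symmetry $(X,z)\mapsto(X+\pi,\pi-z)$ of (\ref{pend}) exchanges the axes and exchanges $I_1$ with $I_2$. This accounts for the definition of $s$, and lets us consider only the axis $q_1=q_2=0$.

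Near its stable equilibrium each pendulum has an odd analytic normal coordinate \cite{siegel},
\[
a_j=(\dot q_j+iq_j)/\sqrt2+\text{terms of degree}\ge3,\qquad |a_j|^2=I_j ,
\]
which for $\lambda=0$ rotates with frequency $\omega(I_j)=1-I_j/8+O(I_j^2)$. To linear order $U=iJq$, where
\[
J=-i\begin{pmatrix}\alpha&-\beta\\ \beta&-\alpha\end{pmatrix},\qquad J^2=1 .
\]
The drag therefore adds $\frac\lambda2(J-1)a-\frac\lambda2(J+1)\bar a+O(\lambda|a|^3)$ to $\dot a$. Replacing $a$ by $a+\frac{i\lambda}{4}(J+1)\bar a$ removes the term in $\bar a$. Keeping the name $a$ for the new variable, we obtain
\begin{equation}\label{nf}
a_j'=\frac{i}{\lambda}\,\omega(|a_j|^2)\,a_j+\frac12\big[(J-1)a\big]_j+O\big((N+\lambda)|a|\big),
\qquad N=|a|^2 .
\end{equation}
The remainder is smooth, with first derivatives $O(N+\lambda)$, and now $|a_j|^2=I_j+O(\lambda N)$. Put
\[
D=|a_1|^2-|a_2|^2,\qquad P=2a_1\bar a_2,\qquad
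\Omega=\big[\omega(|a_2|^2)-\omega(|a_1|^2)\big]/\lambda .
\]
Then $|P|\le N$, and $\lambda\Omega/D$ is a smooth function of $|a_1|^2$ and $|a_2|^2$ equal to $1/8$ at the origin. Up to errors $O((N+\lambda)N)$, Eq.~(\ref{nf}) gives
\begin{equation}\label{hopf}
D'=-D,\qquad N'=-N+\beta\,\mathrm{Im}P,\qquad
P'=-P-i(\Omega+\alpha)P+i\beta N .
\end{equation}

Let $K$ be large and define $\tau_2$ by $e^{-\tau_2}=K\lambda$. Discarding a small probability again, suppose that $I_1$, $I_2$, and $|I_1-I_2|$ initially lie between two positive constants, and that (\ref{adiab}) is accurate at $\tau_1$. Consider the part of $[\tau_1,\tau_2]$ before either $e^\tau N$ or $e^\tau D$ has changed by a factor of two. On it $N=O(e^{-\tau})$, $1/\Omega=O(\lambda e^\tau)$, and $\Omega'/\Omega=O(1)$. By (\ref{hopf}), the term $\beta\,\mathrm{Im}P$ cancels in the derivative of $\widetilde N=N-\beta\,\mathrm{Re}P/\Omega$. Hence
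\[
(\ln\widetilde N)'=-1+O(e^{-\tau}+\lambda e^{\tau}),\qquad
(\ln|D|)'=-1+O(e^{-\tau}+\lambda e^{\tau}),
\]
with constants independent of $\tau_1$, $K$, and $\lambda$. The errors integrate to $O(e^{-\tau_1}+1/K)$, and $\widetilde N/N=1+O(1/K)$. For large $\tau_1$ and $K$ the factor of two is thus never reached. As $\tau_1$ can be taken arbitrarily large,
\begin{equation}\label{adiab2}
e^{\tau_2}I_j(\tau_2)\to I_j(0)\quad\text{in probability, as $\lambda\to0$ and then $K\to\infty$.}
\end{equation}

After $\tau_2$ the pendula lock in phase and the inward motion stops. To describe this, restart the clock at $\tau_2$ and write $a=\lambda^{1/2}e^{it}c$. On bounded sets, Eq.~(\ref{nf}) differs by $O(\lambda)$ in the $C^1$ norm from
\begin{equation}\label{lim}
c'=-\frac{i}{16}|c|^2c-ip\,\sigma c+\frac12(J-1)c,\qquad
p=\frac{c^\dagger\sigma c}{16},\qquad \sigma=\mathrm{diag}(1,-1).
\end{equation}
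The first term only changes the overall phase, and we omit it while solving (\ref{lim}). The matrix $\sigma J$ is anti-Hermitian, so $p'=-p$ exactly. What remains is a linear system with an exponentially decaying detuning, a non-Hermitian relative of the Nikitin and Demkov models of atomic collisions \cite{nikitin}.

Expand $c=c_+e_++c_-e_-$ in the eigenvectors $e_\pm=(1,(\alpha\mp i)/\beta)$ of $J$. They have eigenvalues $\pm1$ and satisfy
\[
e_\pm^\dagger\sigma e_\pm=0,\qquad |e_-^\dagger\sigma e_+|=2/\beta .
\]
Since $e^{\tau(J-1)/2}$ is bounded and $p$ is integrable, Gronwall's inequality shows that $c$ stays bounded. Then $c_+'=O(p)$ and $c_-'=-c_-+O(p)$, while $p(0)=O(|c_-(0)|)$. It follows that, uniformly for bounded initial data,
\begin{equation}\label{decay}
|c_-(\tau)|\le\mathrm{const}\,(1+\tau)\,e^{-\tau}|c_-(0)|,\qquad |c_+(\tau)|\to c_\infty .
\end{equation}

The limit $c_\infty$ can be computed exactly. With $\mu=(1-i\alpha)/2$, set
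\[
g_1(p)=e^{ip}\,{}_1F_1(\mu;2;-2ip),\qquad g=\Big(g_1,\ \frac{\alpha+i}{\beta}\,\bar g_1\Big).
\]
Kummer's transformation gives $\bar g_1=e^{ip}{}_1F_1(\mu+1;2;-2ip)$. The contiguous relation $\zeta\,\partial_\zeta\,{}_1F_1(\mu;2;\zeta)=\mu\,[{}_1F_1(\mu+1;2;\zeta)-{}_1F_1(\mu;2;\zeta)]$ \cite{dlmf} then yields $p\,dg_1/dp=ipg_1+\mu(\bar g_1-g_1)$. This equation and its conjugate say that
\[
g'=-ip\,\sigma g+\tfrac12(J+1)g,\qquad g|_{p=0}=e_- .
\]
Using once more that $\sigma J$ is anti-Hermitian, we find that $g^\dagger\sigma c$ is constant. As $\tau\to\infty$ its modulus tends to $2c_\infty/\beta$. Evaluating it at the starting time gives
\begin{equation}\label{conn}
c_\infty^2=\frac{\beta^2}{4}\,|g_1(p)|^2\big(|c_1|^2+|c_2|^2-2|c_1c_2|\cos\theta\big),
\end{equation}
where $\theta=\arg c_1-\arg c_2-2\arg g_1(p)-\arg(\alpha-i)$. For large $|p|$ one has $|g_1|\sim|(2ip)^{-\mu}/\Gamma(2-\mu)|$ \cite{dlmf}, and $|\Gamma(2-\mu)|^2=\pi\beta^2/[4\cosh(\pi\alpha/2)]$. Therefore
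\begin{equation}\label{asym}
|p|\,|g_1(p)|^2\to\frac{1+e^{\mp\pi\alpha}}{\pi\beta^2}\qquad\text{as }p\to\pm\infty .
\end{equation}

We must still show that the $O(\lambda)$ error in (\ref{lim}) does no harm over infinite time. For this we use the exact invariance of $\bm\delta=0$. Introduce
\[
\xi=\lambda^{-1/2}(X,z),\qquad w=\lambda^{-1/2}(\delta_x,\delta_z),\qquad h=r^2/\lambda .
\]
As $\lambda\to0$, the change of variables from $(\xi,w)$ to $\lambda^{-1/2}a$ converges in $C^1$ on bounded sets to the linear isomorphism given by $\sqrt2\,a=(\dot q-U)+i(1+J)q$. The last term is a multiple of $e_+$, and no nonzero real vector is such a multiple. In the limit, then, $c_-$ is an invertible real-linear function of $w$. When $w=0$ we have, to leading order,
\[
2\lambda|c_+|^2=N=\dot X^2+\dot z^2+X^2+z^2=2\beta r^2 ,
\]
so that $h=|c_+|^2/\beta$.

Fix any $h_*$ and let $\mathcal D=\{h\le h_*,\,|w|\le1\}$. By (\ref{decay}) there is a slow time $\tau_*$ over which (\ref{lim}) divides $|w|$ by at least four, for all starting points in a neighborhood of $\mathcal D$. The exact evolution over the time $2\pi\lfloor\tau_*/2\pi\lambda\rfloor$ converges to this map in $C^1$. For every $\lambda$ it preserves the plane $w=0$ and conserves $h$ on that plane. The mean value theorem in $w$ therefore shows that, for small $\lambda$, the image of any point of $\mathcal D$ satisfies
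\[
|\tilde w|\le|w|/2,\qquad|\tilde h-h|\le C_1|w| ,
\]
with $C_1$ independent of $\lambda$. In the same way, the slip and the change of $h$ are $O(|w|)$ at intermediate times. Summing the geometric series, a particle with $|w|\le1$ and $h+2C_1|w|<h_*$ lies in $\mathcal D$ after every step. Its $w$ decays exponentially, and its $h$ converges after a total change of at most $2C_1|w|$. The third component of the slip obeys $\dot\delta_y=-\lambda\delta_y-\delta_x\partial_x\psi-\delta_z\partial_z\psi$, so it decays exponentially too.

Now let $c$ at $\tau_2$ range over a bounded set, and take $h_*$ large. Use (\ref{lim}) for a long but fixed slow time, until $|c_-|$ is small and $|c_+|$ is close to $c_\infty$, and use the preceding estimate from then on. It follows that the particle settles for small $\lambda$, and that its final value of $r^2/\lambda$ tends uniformly to $c_\infty^2/\beta$ as $\lambda\to0$.

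By (\ref{adiab2}), the starting values are $|c_j|^2\simeq KI_j(0)$ and $p\simeq K[I_1(0)-I_2(0)]/16$, with relative errors that vanish in probability. Inserting them into (\ref{conn}) and (\ref{asym}) gives $c_\infty^2/\beta-\mathcal R\to0$. Letting $K$ grow sufficiently slowly as $\lambda\to0$ proves (i) and (ii) for $\bm u_0$, whose tubes are filled with invariant tori.

For (iii), let the initial density be $\rho(I_1,I_2)$. Compare the true distribution at $\tau_2$ with the probability density $e^{2\tau_2}\rho(e^{\tau_2}I_1,e^{\tau_2}I_2)$. The flow has Jacobian $e^{-2\tau_2}$, so their $L^1$ distance is
\[
2\int\big[\rho(I(0))-\rho(e^{\tau_2}I(\tau_2))\big]_+ ,
\]
integrated over initial conditions. This tends to zero by (\ref{adiab2}) and dominated convergence. Under the comparison density the two axes are equally likely, the two pendulum angles are uniform, and all three are independent of one another and of the actions. At fixed $K$, and up to an error vanishing with $\lambda$, $\theta$ is the difference of these angles plus a function of the actions. This proves (iii) for $\bm u_0$.

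To pass to flows that depend on all three coordinates and on time, we need to know that a decaying slip cannot carry a particle across a KAM torus. The following observation will serve for both of our theorems.

\medskip
\noindent\textbf{Lemma.} \emph{Let $T$ be a map of the torus, and let $H\ge0$ be a $1$-Lipschitz function that is positive exactly on a set $V$ and satisfies $H\circ T\ge\gamma_2H$. Suppose that a map $(\bm x,\bm\delta)\mapsto(\tilde{\bm x},\tilde{\bm\delta})$ obeys}
\begin{equation}\label{hyp}
|\tilde{\bm\delta}|\le\gamma_1|\bm\delta|,\qquad
|\tilde{\bm x}-T\bm x|\le L|\bm\delta|\qquad(\bm x\in V,\ |\bm\delta|\le R),
\end{equation}
\emph{with $0<\gamma_1<\gamma_2<1$. Then every orbit with $|\bm\delta_0|\le R$ and $L|\bm\delta_0|<(\gamma_2-\gamma_1)H(\bm x_0)$ stays in $V$ and settles.}
\medskip

Indeed, as long as the orbit is in $V$ we have $H(\bm x_{n+1})\ge\gamma_2H(\bm x_n)-L\gamma_1^n|\bm\delta_0|$. By induction, $\gamma_2^{-n}H(\bm x_n)\ge H(\bm x_0)-L|\bm\delta_0|/(\gamma_2-\gamma_1)>0$ for all $n$.

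Fix $\lambda$ now. Over bounded times, the solutions of (\ref{mr}) in an $\varepsilon$-perturbation are $O(\varepsilon)$-close to those in $\bm u_0$, uniformly on a complex neighborhood of any compact set of initial data, and hence also in $C^1$. This is the usual averaging estimate \cite{sanders}. By Cauchy's inequalities, the difference of the two vector fields and its derivatives have time integrals $O(\varepsilon)$. One integrates by parts in the integral equation and applies Gronwall's inequality.

Take a particle that settles in $\bm u_0$ at a radius $r_\infty>0$ inside a tube, and an arbitrarily thin closed shell $W$ of stream surfaces around that radius. Along a fluid trajectory the linearized slip equations are
\[
\dot\delta_x=-\lambda\delta_x-A\cos z\;\delta_z,\qquad
\dot\delta_z=-\lambda\delta_z+B\cos X\;\delta_x ,
\]
and they conserve $e^{\lambda t}(u_z\delta_x+u_x\delta_z)$. The monodromy matrix of $e^{\lambda t}(\delta_x,\delta_z)$ around a closed streamline of the $(X,z)$ plane thus has an eigenvalue one. Its determinant is one, so it is unipotent and its powers grow at most linearly. Including $\delta_y$, the linearized slip is multiplied in time $t$ by $O((1+t)^2e^{-\lambda t})$, uniformly on $W$. The derivative of the inverse fluid map is $O(1+t)$ on $W$, by integrability. For large $t_*$ we can therefore choose $\gamma_1<\gamma_2<1$ so that these two quantities are below $\gamma_1/2$ and $1/(2\gamma_2)$, respectively, for $t_*\le t\le t_*+M$.

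In a perturbed flow, let $t$ be a multiple of the period lying in this interval, and let $T$ be the fluid map over that time. For small $\varepsilon$ we have $\|\nabla T^{-1}\|\le1/\gamma_2$ on $W$. The particle map satisfies (\ref{hyp}) on $W$, with $R$ and $L$ independent of the perturbation.

The theorem of Cheng and Sun \cite{cheng} provides the barriers. It concerns analytic maps
\[
(y,\varphi,\psi)\mapsto(y+t\psi,\ \varphi+t\nu(\psi),\ \psi)
\]
with two angles $y,\varphi$, on an interval of $\psi$ where $d^2\nu/d\psi^2\ne0$. Every sufficiently small analytic perturbation has invariant tori in that interval, provided that each nearby torus $\psi=\psi(y,\varphi)$ intersects its image. For $\bm u_0$, the function $\nu$ is the rotation frequency about the axis. It is analytic, and it is not affine because it vanishes like an inverse logarithm at the separatrix. The zeros of $d^2\nu/d\psi^2$ are thus isolated. The intersection property holds because a torus and its image enclose equal volumes around the axis. The required smallness is uniform in $t\in[t_*,t_*+M]$ by compactness.

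Choose two such intervals in $W$, one on each side of $r_\infty$ and at positive distance from it. For small $\varepsilon$ each contains an invariant torus of $T$. Let $V$ be the region between these tori, and $H$ the distance to its complement. Pulling back by $T$ the shortest segment from $T\bm x$ to $\partial V$ shows that $H\circ T\ge\gamma_2H$.

At all sufficiently late times the unperturbed particle meets the entry conditions of the lemma with a fixed margin. For small $\varepsilon$, so does the perturbed particle at some multiple of the period, and so do all particles that start close enough to it. They settle in $V$. Between the sampling times, $\psi$ varies only by $O(\varepsilon+|\bm\delta|)$.

Finally, take shells of width at most $\lambda^2$ in $r^2$. Among the initial conditions that settle in $\bm u_0$ in the way assumed, choose a compact subset omitting probability at most $\lambda$. Finitely many of the neighborhoods just found cover it, and this gives a single $\varepsilon(\lambda)>0$. Theorem 1 is proved.

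We now drop the assumptions of weak drag and weak chaos. A bailout embedding is built from the stroboscopic map $T$ of the fluid and from $\lambda$. It is natural to ask how far these two data constrain the true dynamics (\ref{mr}). Call a nonempty open $T$-invariant set a \emph{KAM region} if it is bounded by finitely many disjoint smooth invariant tori, on each of which $T$ is smoothly conjugate to a translation. The interior of a KAM tube is one example, and the exterior of finitely many such tubes is another.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $T$ be the stroboscopic map of any smooth incompressible flow of period one, and let $V$ be a KAM region of $T$. For every $\lambda>0$, every initial density, and every $\eta>0$, there is a smooth incompressible flow of period one whose stroboscopic map is exactly $T$, and in which, with probability greater than $1-\eta$, the particle lies in $V$ at all positive integer times and settles.}
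\medskip

Every ABC map qualifies as $T$, since it is a product of three shears. The proof uses brief stirring motions that return each fluid parcel to its starting point but act nontrivially on the slip. Generating maps from fast pulses and their commutators is a standard method of geometric control \cite{agrachev}, recently applied to mechanical ensembles in Ref.~\cite{kaz}. The additional constraint here is that the fluid map must not change at all.

A \emph{loop} is a smooth incompressible flow, vanishing near the ends of its time interval, whose fluid map is the identity. Call a map of $(\bm x,\bm\delta)$ \emph{attainable} if it is a limit, in $C^1$ on compact sets, of the particle maps of loops whose durations tend to zero. Compositions and limits of attainable maps are attainable.

If a given motion $\phi_t$, $0\le t\le1$, is run faster and faster, its particle map tends to
\begin{equation}\label{fast}
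(\bm x,\bm\delta)\mapsto(\phi_1\bm x,\ \mathsf M_1(\bm x)\bm\delta),\qquad
\dot{\mathsf M}_t=-\Theta\,\mathsf M_t,\quad \mathsf M_0=1,\quad
\Theta=\nabla\bm u(\phi_t\bm x,t).
\end{equation}
This is seen by rescaling time in (\ref{mr}). The tangent matrix $\nabla\phi_t$ obeys the same equation with $+\Theta$, and we exploit this difference of sign.

Let $\phi_t$ be the flow of a steady incompressible field $\bm v_2$ for time $\epsilon b_2(t)$, followed by that of another such field $\bm v_1$ for time $\epsilon b_1(t)$. Let $(b_1,b_2)$ trace a closed curve from the origin, so that $\phi_t$ is a loop. Then $\Theta=\epsilon\dot b_1\nabla\bm v_1+\epsilon\dot b_2\nabla\bm v_2+O(\epsilon^2)$. Adding the time-ordered series for $\mathsf M_1$ and for $\nabla\phi_1=1$ cancels the odd orders, and leaves
\[
\mathsf M_1=1+2\epsilon^2\Big(\oint b_2\,db_1\Big)\,[\nabla\bm v_1,\nabla\bm v_2]+O(\epsilon^3)
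\]
in $C^1$.

Let $\mathfrak g$ be the set of smooth traceless matrix fields $\mathsf Q(\bm x)$ for which $\bm\delta\mapsto e^{k\mathsf Q(\bm x)}\bm\delta$, with $\bm x$ fixed, is attainable for all real $k$. By the Lie product and commutator formulas, $\mathfrak g$ is a Lie algebra, closed under $C^1$ limits. Repeating the above loop $n$ times with $\epsilon=n^{-1/2}$ shows that $[\nabla\bm v_1,\nabla\bm v_2]\in\mathfrak g$.

Number the coordinates $1,2,3$, and let $\mathsf E_{ij}$ be the matrix units. Taking sinusoidal shears for $\bm v_1$ and $\bm v_2$, we find in the complexification of $\mathfrak g$ the fields
\[
e^{i(mx_k+nx_l)}\,\mathsf E_{jl},\qquad
e^{i(mx_j+nx_k)}\,(\mathsf E_{jj}-\mathsf E_{kk}),
\]
for distinct $j,k,l$ and nonzero integers $m,n$. A bracket with a field of the second kind multiplies the coefficient of any off-diagonal matrix unit by a nonzero multiple of that Fourier mode. Every integer vector is a sum of vectors with exactly two nonzero entries, so we obtain all modes in all off-diagonal positions. Their brackets give the diagonal ones. Thus $\mathfrak g$ contains every smooth traceless field. Consequently $\bm\delta\mapsto\mathsf M(\bm x)\bm\delta$ is attainable for every smooth $SL(3,\mathbb R)$-valued field homotopic to the identity, since such a field is a finite product of exponentials.

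Nonlinear maps come from letting the fluid rest. Write $[v;f]$ for the map that adds $f$ to the coordinate $v$. A rest of length $t$ acts as
\[
(\bm x,\bm\delta)\mapsto(\bm x+d_t\bm\delta,\ e^{-\lambda t}\bm\delta),\qquad d_t=(1-e^{-\lambda t})/\lambda .
\]
Conjugate it by the constant slip matrix $1+(k/d_t)\mathsf E_{ij}$, $i\ne j$, and let $t\to0$. This shows that $[x_i;k\delta_j]$ is attainable. A cyclic permutation of the slip components gives the case $i=j$ as well.

If $f$ and $g$ do not depend on the coordinates $v$ and $\hat v$, then applying
\begin{equation}\label{comm}
[v;f],\quad[\hat v;gv],\quad[v;-f],\quad[\hat v;-gv]
\end{equation}
in succession gives exactly $[\hat v;fg]$. Conjugating $[\delta_2;k\delta_1\cos(x_1+\varphi)]$ by $[x_1;\ell\delta_1]$ gives $[\delta_2;k\delta_1\cos(x_1+\ell\delta_1+\varphi)]$. Combine this with $[\delta_3;\delta_2\cos x_1]$ according to (\ref{comm}), do the same with sines in place of both cosines, and compose the results. We obtain $[\delta_3;k\delta_1\cos(\ell\delta_1+\varphi)]$ for all real $k,\ell,\varphi$.

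Trigonometric sums are dense in $C^1$ on bounded intervals. Hence $[\delta_3;f(\delta_1)]$ is attainable for every smooth $f$ with $f(0)=0$, and by symmetry so is $[\delta_3;f(\delta_2)]$. One more use of (\ref{comm}), with $v=\delta_3$, shows that
\begin{equation}\label{tools}
[\delta_2;\,g(\bm x)f(\delta_1)]\qquad\text{and}\qquad[x_i;\,f(\delta_2)]
\end{equation}
are attainable for all such $f$ and all smooth $g$.

The first of these maps can record the position of a particle in its slip, and the second can move the particle according to that record. Choose a compact set $Q_0\subset V$, and disjoint closed cubes $Q_1,\dots,Q_m$ outside $\overline V$, each small enough to have a translate $Q_k+\bm b_k$ in $V$. Choose them, together with numbers $0<R_1<R_2$, so that the compact set
\[
\mathcal G=\{\bm x\in Q_0\cup\dots\cup Q_m,\ \ |\delta_1|\ge R_1,\ \ |\bm\delta|\le R_2\}
\]
has probability greater than $1-\eta$. Put $\ell_k=R+3kR_2$, with $R>R_2$ so large that $e^{-\lambda}(\ell_m+R_2)<R$. Take smooth functions $f$, $g$, $\bm b$ such that, for $k=1,\dots,m$,
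\begin{align*}
f(0)&=0, & f&=1\ \text{ outside }(-R_1,R_1),\\
g&=0\ \text{ on }\overline V, & g&=\ell_k\ \text{ on }Q_k,\\
\bm b&=0\ \text{ on }[-R,R], & \bm b&=\bm b_k\ \text{ on }[\ell_k-R_2,\ell_k+R_2].
\end{align*}
Let $\Psi$ be $[\delta_2;g(\bm x)f(\delta_1)]$ followed by $[\bm x;\bm b(\delta_2)]$. It is attainable by (\ref{tools}). Define
\[
\Lambda(\bm x,\bm\delta)=(T\bm x,\ e^{-\lambda}\bm\delta),\qquad F=\Lambda\circ\Psi .
\]
By construction, $F(\mathcal G)$ is a compact subset of $V\times\{|\bm\delta|<R\}$, and $F=\Lambda$ on $\overline V\times\{|\bm\delta|\le R\}$.

One period of the new flow has four stages. First, short loops approximate $\Psi$ and then $\bm\delta\mapsto\mathsf M_1(\bm x)^{-1}\bm\delta$, where $\mathsf M_1$ is the matrix (\ref{fast}) of the original flow. (It has unit determinant, and $\mathsf M_t$ joins it to the identity.) Second, the original motion is run quickly, with a smooth start and stop. Third, a short loop approximates $[\bm x;-d_1\bm\delta]$. Fourth, the fluid rests for the remainder of the period. In this way we obtain flows whose stroboscopic map is exactly $T$, and whose particle maps $F_n$ converge to $F$ in $C^1$ on compact sets. Since $F_n$ and $\Lambda$ agree exactly at $\bm\delta=0$,
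\[
|F_n-\Lambda|\le L_n|\bm\delta|\quad\text{on }V\times\{|\bm\delta|\le R\},\qquad L_n\to0 .
\]
Fix $e^{-\lambda}<\gamma_1<\gamma_2<1$. For large $n$, the bounds (\ref{hyp}) hold with $L=L_n$.

It remains to construct $H$. Being conjugate to a translation on each boundary torus, $T$ preserves a smooth area form on $\partial V$. Choose a smooth function $H_0$ on $\overline V$, positive in $V$ and zero on $\partial V$, such that the product of $dH_0$ with this area form is the volume form along $\partial V$. As $T$ preserves volume too, $H_0\circ T/H_0\to1$ at the boundary. Hence $H_0\circ T\ge\min(\gamma_2H_0,h_0)$ on $V$ for some constant $h_0>0$. A suitable multiple of $\min(H_0,h_0)$, extended by zero, then has the properties required of $H$.

For large $n$, the function $H$ is bounded below on $F_n(\mathcal G)$ by a positive constant, whereas $L_nR\to0$. The lemma applies to every point of $F_n(\mathcal G)$, and Theorem 2 follows.

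The accumulation predicted in Ref.~\cite{cmpt} is thus a theorem for ABC flows near the integrable case, where the particles focus onto the axes according to the law (\ref{law}). It is not a consequence of the KAM structure alone: two flows with identical Poincar\'e sections can send nearly the whole of the same cloud to opposite sides of a torus. These results concern the model (\ref{mr}), and at weak drag the forces it omits may matter for real spheres. We have not estimated $\varepsilon(\lambda)$, and the flows of Theorem 2 are strongly pulsed and adapted to the drag and to the cloud. The fate of a cloud in the ABC flow with three comparable amplitudes remains open, as does the effect of noise on the deposit.

\begin{thebibliography}{99}

\bibitem{babiano} A. Babiano, J. H. E. Cartwright, O. Piro, and A. Provenzale, Phys. Rev. Lett. \textbf{84}, 5764 (2000).

\bibitem{bailout} J. H. E. Cartwright, M. O. Magnasco, and O. Piro, Phys. Rev. E \textbf{65}, 045203(R) (2002).

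\bibitem{cmpt} J. H. E. Cartwright, M. O. Magnasco, O. Piro, and I. Tuval, Phys. Rev. Lett. \textbf{89}, 264501 (2002).

\bibitem{ross} P. Tallapragada and S. D. Ross, Phys. Rev. E \textbf{78}, 036308 (2008).

\bibitem{das} S. Das and N. Gupte, Phys. Rev. E \textbf{90}, 012906 (2014); arXiv:1406.4344.

\bibitem{sapsis08} T. Sapsis and G. Haller, Phys. Fluids \textbf{20}, 017102 (2008).

\bibitem{talla} P. Tallapragada and S. Sudarsanam, arXiv:1712.00647.

\bibitem{sapsis10} T. Sapsis and G. Haller, Chaos \textbf{20}, 017515 (2010).

\bibitem{rypina} I. I. Rypina, L. J. Pratt, and M. Dotzel, Nonlin. Processes Geophys. \textbf{31}, 25 (2024).

\bibitem{maxey} M. R. Maxey and J. J. Riley, Phys. Fluids \textbf{26}, 883 (1983).

\bibitem{dombre} T. Dombre, U. Frisch, J. M. Greene, M. H\'enon, A. Mehr, and A. M. Soward, J. Fluid Mech. \textbf{167}, 353 (1986).

\bibitem{anosov} D. V. Anosov, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24}, 721 (1960); T. Kasuga, Proc. Japan Acad. \textbf{37}, 366 (1961).

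\bibitem{siegel} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971).

\bibitem{nikitin} E. E. Nikitin, Opt. Spectrosc. \textbf{13}, 431 (1962); Yu. N. Demkov, Sov. Phys. JETP \textbf{18}, 138 (1964).

\bibitem{dlmf} \emph{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver \emph{et al.} (Cambridge University Press, 2010), Secs. 13.2, 13.3, and 13.7.

\bibitem{sanders} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).

\bibitem{cheng} C.-Q. Cheng and Y.-S. Sun, Celest. Mech. Dyn. Astron. \textbf{47}, 275 (1990); see also Z. Xia, Ergodic Theory Dynam. Systems \textbf{12}, 621 (1992).

\bibitem{agrachev} A. A. Agrachev and M. Caponigro, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26}, 2503 (2009).

\bibitem{kaz} B. Kazandjian, E. Pozzoli, and M. Sigalotti, arXiv:2509.24960.

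\end{thebibliography}

\end{document}
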